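\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ee}{\varepsilon}
\newcommand{\calt}{\mathrm{calt}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\oddtuple}{\mathrm{oddtuple}}
\newcommand{\OuterMax}{\mathrm{OuterMax}}
\newcommand{\NCac}{NC_{\mathrm{ac}}}

\title[A short route to Boolean cumulants of free variables]{A short
route to the Boolean cumulants of products and anticommutators of free
random variables}
\author{Claude}
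\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the formulas of Fevrier, Mastnak, Nica and
Szpojankowski for the Boolean cumulants of free random variables, of
their products and of their anticommutator. The proof goes directly
from the definition of freeness, through one identity for formal
resolvents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Freeness and the vertical no-repeat property.}

$\ $

\noindent
We work with a unital complex algebra $\cA$ and a linear functional
$\varphi : \cA \to \bC$ with $\varphi(1)=1$. Neither positivity nor
traciality is assumed. Unital subalgebras $\cA_1, \ldots, \cA_s$ are
\emph{free} if $\varphi(x_1 \cdots x_m)=0$ whenever $m \geq 1$,
$x_j \in \cA_{c(j)}$, $\varphi(x_j)=0$ for all $j$, and
$c(j) \neq c(j+1)$ for $j<m$. The \emph{Boolean cumulants} are the
multilinear functionals $\beta_m : \cA^m \to \bC$ defined recursively by
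\begin{equation}\label{eqn:boolean}
\varphi(x_1 \cdots x_m) = \sum_{\pi \in \Int(m)} \beta_\pi(x_1, \ldots, x_m).
\end{equation}
Here $\Int(m)$ is the set of partitions of $[m] := \{1, \ldots, m\}$
into intervals. For any partition $\pi$, we write
$\beta_\pi(x_1, \ldots, x_m)$ for the product of
$\beta_k(x_{j_1}, \ldots, x_{j_k})$ over the blocks
$\{j_1 < \cdots < j_k\}$ of $\pi$. We abbreviate
$\beta_m(x, \ldots, x)$ to $\beta_m(x)$.

The main result of Fevrier, Mastnak, Nica and Szpojankowski \cite{FMNS}
computes the joint Boolean cumulants of $ab$ and $ba$ for free $a,b$,
and hence the Boolean cumulants of $ab+ba$. It rests on a
characterization of freeness, which we state first. Our purpose is to
prove both results, and the accompanying equations in power series,
using only the two definitions above.

The set of non-crossing partitions of $[m]$ is denoted by $NC(m)$. The
standard terms ``inner'', ``outer'', ``parent'', ``depth'' and
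``irreducible'' are recalled in Section 2.1.

\begin{definition}
For a colouring $c : [m] \to [s]$, let $\cV(c)$ be the set of
$\pi \in NC(m)$ such that $c$ is constant on each block, and no inner
block has the colour of its parent. The latter condition is the
\emph{vertical no-repeat property} (VNRP) of \cite{FMNS}.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 4.4]{FMNS}}]\label{thm:vnrp}
For unital subalgebras $\cA_1, \ldots, \cA_s$ of $\cA$, the following
are equivalent.

(1) The subalgebras are free.

(2) For all $m \geq 1$, $c : [m] \to [s]$ and $x_j \in \cA_{c(j)}$,
\[
\beta_m(x_1, \ldots, x_m)
= \sum_{\pi \in \cV(c) \text{ irreducible}} \beta_\pi(x_1, \ldots, x_m).
\]

(3) For all $m \geq 1$, $c : [m] \to [s]$ and $x_j \in \cA_{c(j)}$,
\[
\varphi(x_1 \cdots x_m) = \sum_{\pi \in \cV(c)} \beta_\pi(x_1, \ldots, x_m).
\]
\end{theorem}

\subsection{The formulas for products and anticommutators.}

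\begin{definition}[\cite{FMNS}]\label{def:ac}
Let $\sigma \in NC(2n)$, and let $\OuterMax(\sigma)$ be the set of
maxima of its outer blocks.

(1) We write $\sigma \in \NCac(2n)$, and call $\sigma$
\emph{anticommutator-friendly}, if
\begin{itemize}
\item[(AC1)] the only even number in $\OuterMax(\sigma)$ is $2n$, and
\item[(AC2)] $\depth_\sigma(j) \neq \depth_\sigma(j+1)$ for each odd
$j \in [2n] \setminus \OuterMax(\sigma)$.
\end{itemize}

(2) The colouring $\calt_\sigma : [2n] \to \{1,2\}$ is constant on
blocks and is fixed by three rules: $\calt_\sigma(1)=1$; consecutive
outer blocks have different colours; each inner block differs in colour
from its parent.

(3) The tuple $\oddtuple(\sigma) \in \{1,*\}^n$ has $k$-th entry $1$ if
$\calt_\sigma(2k-1)=1$, and $*$ otherwise.
\end{definition}

For $a,b \in \cA$, put
\[
w_\sigma(a,b) :=
\prod_{\substack{V \in \sigma \\ \calt_\sigma(V)=1}} \beta_{|V|}(a)
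\prod_{\substack{V \in \sigma \\ \calt_\sigma(V)=2}} \beta_{|V|}(b).
\]
We use the notation $(ab)^1 := ab$ and $(ab)^* := ba$. For selfadjoint
elements of a $*$-probability space, it agrees with the adjoint. The
main theorem is the following.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{FMNS}}]\label{thm:main}
Let $a,b \in \cA$ be free, and let $n \geq 1$.

(1) If $\ee \in \{1,*\}^n$ and $\ee(1)=1$, then
\[
\beta_n\bigl((ab)^{\ee(1)}, \ldots, (ab)^{\ee(n)}\bigr)
= \sum_{\substack{\sigma \in \NCac(2n) \\ \oddtuple(\sigma)=\ee}}
w_\sigma(a,b).
\]

(2) If $\ee(1)=*$, the same cumulant is the sum of $w_\sigma(b,a)$ over
all $\sigma \in \NCac(2n)$ with $\oddtuple(\sigma)=\ee'$, where $\ee'$
is $\ee$ with $1$ and $*$ interchanged.

(3) The anticommutator has Boolean cumulants
\[
\beta_n(ab+ba) = \sum_{\sigma \in \NCac(2n)}
\bigl( w_\sigma(a,b) + w_\sigma(b,a) \bigr).
\]
\end{theorem}

\subsection{The generating series of the anticommutator.}

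$\ $

\noindent
For $x \in \cA$, put $\eta_x(z) := \sum_{m \geq 1} \beta_m(x) z^m$.
Consider four distinct letters $a, a^*, b, b^*$; inside a cumulant,
$a^*$ is read as $a$ and $b^*$ as $b$. Call a word \emph{admissible} if
it occurs contiguously in some concatenation of copies of $ab$ and
$b^*a^*$. Let $f_{l,l'}$ be the sum of $\beta_m(l_1, \ldots, l_m) z^m$
over all admissible words $l_1 \cdots l_m$ with $l_1=l$ and $l_m=l'$.
With $g := (1-f_{b^*,b})^{-1}$ and $h := (1-f_{a,a^*})^{-1}$, put
\begin{align*}
F_a &:= \begin{bmatrix} f_{a,a} & f_{a,a^*} \\
                        f_{a^*,a} & f_{a^*,a^*} \end{bmatrix}, &
H_a &:= \begin{bmatrix} g f_{b,b} & f_{b,b^*} + g f_{b,b} f_{b^*,b^*} \\
                        g & g f_{b^*,b^*} \end{bmatrix}, \\
F_b &:= \begin{bmatrix} f_{b,b} & f_{b,b^*} \\
                        f_{b^*,b} & f_{b^*,b^*} \end{bmatrix}, &
H_b &:= \begin{bmatrix} h f_{a,a} & h \\
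        f_{a^*,a} + h f_{a,a} f_{a^*,a^*} & h f_{a^*,a^*} \end{bmatrix}.
\end{align*}

\begin{theorem}[{\cite[Theorems 1.11 and 6.1]{FMNS}}]\label{thm:eta}
Let $a,b \in \cA$ be free.

(1) We have $F_a H_a = \eta_a(zH_a)$ and $F_b H_b = \eta_b(zH_b)$.

(2) The series $\eta_{ab+ba}(z^2)$ equals
\[
f_{a,a^*} + f_{b^*,b} +
\frac{f_{a,a}(f_{b,b} + f_{b,b^*} f_{a^*,a^*})
    + f_{b^*,b^*}(f_{a^*,a^*} + f_{a^*,a} f_{b,b})}
     {1 - f_{b,b^*} f_{a^*,a}}.
\]

(3) If $a$ and $b$ have the same distribution, then
$f_{b,b}=f_{a^*,a^*}$, $f_{b,b^*}=f_{a^*,a}$, $f_{b^*,b}=f_{a,a^*}$ and
$f_{b^*,b^*}=f_{a,a}$. The first equation in (1) then involves only the
entries of $F_a$, and
\[
\eta_{ab+ba}(z^2) = 2 \Bigl( f_{a,a^*}
+ \frac{f_{a,a} f_{a^*,a^*}}{1-f_{a^*,a}} \Bigr).
\]
\end{theorem}

\subsection{The method, and its relation to earlier work.}

$\ $

\noindent
Our proof of the implication $(1) \Rightarrow (2)$ in Theorem
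\ref{thm:vnrp} has two steps:
\[
\left\{ \begin{array}{ll}
\text{Step 1.} & \text{By freeness, any solution of a certain fixed point} \\
               & \text{system gives the joint Boolean cumulants.} \\
\text{Step 2.} & \text{The sums over partitions with VNRP solve this} \\
               & \text{system, as one sees by removing the outer block.}
\end{array} \right.
\]
Theorem \ref{thm:main} then follows by cutting partitions at even
positions, and Theorem \ref{thm:eta} by substituting $3 \times 3$ matrix
units in the same system.

\begin{remark}
The proof in \cite{FMNS} passes through free cumulants. It uses the
vanishing of mixed free cumulants, the expansion of Boolean cumulants in
free ones, and a theorem on a partial order $\ll$ on coloured
non-crossing partitions \cite[Theorem 1.1]{FMNS}. For the converse
implication it also uses the existence of free products. The recent
extension to conditional freeness in \cite{CLS} builds on the same
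theorem about $\ll$.

Independently, Jekel and Liu \cite{JL} obtained the moment formula in
Theorem \ref{thm:vnrp}(3), as a case of a more general result on
operator-valued $C^*$-probability spaces. They realize the variables on
a product Hilbert module, split each operator into pieces, and match the
terms of the resulting expansion with partitions. A related
decomposition by Motzkin paths is due to Lenczewski \cite{Len}, and a
different formula for the anticommutator, in free cumulants, is due to
Perales \cite{Pe}.

The proof below needs no free cumulants, no order on partitions and no
model for the free product. In particular, the auxiliary theorem about
$\ll$ is bypassed, and we do not reprove it.
\end{remark}

\begin{remark}
Both steps have precedents. The statement in Step 1 is a formal version
of the subordination equations for free sums; see \cite{BMS,LS}. Its
proof adapts a known device, the expansion of a resolvent in alternating
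products of centred resolvents, which goes back to Haagerup \cite{Ha}
and Lehner \cite{Leh}. Sorting by the outer block, as in Step 2, is used
in \cite[Remark 4.8 and Theorem 6.1]{FMNS}. Lehner and Szpojankowski
\cite{LS} observed that $H_a$ and $H_b$ come from a linearization of the
anticommutator.

In \cite{FMNS,LS}, however, the fixed point equations are
\emph{consequences} of Theorem \ref{thm:vnrp}. Our contribution is to
reverse this order. With non-commuting indeterminates, the equations can
be proved in a few lines, and they retain enough information to give the
theorem.
\end{remark}

\subsection{Plan of the paper.}

$\ $

\noindent
Section 2 fixes notation. Theorems \ref{thm:vnrp}, \ref{thm:main} and
\ref{thm:eta} are proved in Sections 3, 4 and 5, respectively. No result
from the references is used in the proofs.

\section{Preliminaries and notation}

\subsection{Non-crossing partitions.}

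$\ $

\noindent
A partition of $[m]$ is \emph{non-crossing} if there are no $p<q<p'<q'$
with $p,p'$ in one block and $q,q'$ in another. In such a partition, a
block $V$ is \emph{nested} in a block $V'$ if $\min V' < \min V$ and
$\max V < \max V'$. The blocks in which $V$ is nested form a chain, and
their number is the \emph{depth} of $V$. Blocks of depth $0$ are
\emph{outer}; the others are \emph{inner}. The \emph{parent} of an inner
block is the innermost block in which it is nested. We write
$\depth_\sigma(j)$ for the depth of the block of $\sigma$ containing
$j$. It equals the number of blocks $V$ with $j \notin V$ and
$\min V < j < \max V$.

A non-crossing partition is \emph{irreducible} if it has just one outer
block, which then contains $1$ and $m$. Cutting $\pi \in NC(m)$ after
the maximum of each outer block writes $\pi$ uniquely as a concatenation
of irreducible partitions, its \emph{components}. Under concatenation,
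$\beta_\pi$ is multiplicative and parents do not change. Thus a
concatenation has VNRP exactly when each of its pieces does.

\subsection{Formal series.}

$\ $

\noindent
We use formal series $Y = \sum_w y_w w$, where $y_w \in \cA$ and $w$
runs over the words in finitely many non-commuting indeterminates $z_j$.
The indeterminates commute with $\cA$. A series is \emph{scalar} if its
coefficients lie in $\bC$. We apply $\varphi$ coefficientwise, so that
$\varphi(SY) = S\varphi(Y)$ for scalar $S$.

If $Y$ has no constant term, put $(1-Y)^{-1} = \sum_{m \geq 0} Y^m$ and
\[
\eta(Y) := \sum_{k \geq 1} \ \sum_{w_1, \ldots, w_k}
\beta_k(y_{w_1}, \ldots, y_{w_k}) \, w_1 \cdots w_k .
\]
Each coefficient is a finite sum. Expanding $\varphi(Y^m)$ by
\eqref{eqn:boolean} and collecting interval partitions by their number
$r$ of blocks, we get
\begin{equation}\label{eqn:resolvent}
\varphi\bigl((1-Y)^{-1}\bigr) = \sum_{r \geq 0} \eta(Y)^r
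= \bigl(1-\eta(Y)\bigr)^{-1}.
\end{equation}

\section{A resolvent identity, and the proof of Theorem \ref{thm:vnrp}}

\subsection{The algebraic step.}

\begin{lemma}\label{lem:key}
Let $\cA_1, \ldots, \cA_s$ be free. For $i \in [s]$, let $X_i$ be a
series with coefficients in $\cA_i$ and let $F_i$ be a scalar series,
both without constant term. Put
\begin{equation}\label{eqn:XFH}
X := \sum_i X_i, \qquad F := \sum_i F_i, \qquad
H_i := \Bigl(1 - \sum_{k \neq i} F_k \Bigr)^{-1}.
\end{equation}
If $F_i H_i = \eta(X_i H_i)$ for every $i$, then $\eta(X)=F$.
\end{lemma}

\begin{proof}
Put $D := 1-F$, and define $U_i$ by
\[
1 + U_i = (1 - F_i H_i)(1 - X_i H_i)^{-1}.
\]
The series $U_i$ has coefficients in $\cA_i$ and no constant term. By
the hypothesis and \eqref{eqn:resolvent}, $\varphi(U_i)=0$. Multiplying
the definition on the right by $(1-X_iH_i)H_i^{-1} = D+F_i-X_i$ gives
$(1+U_i)(D+F_i-X_i)=D$, that is,
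\begin{equation}\label{eqn:local}
(1+U_i)(X_i-F_i) = U_i D.
\end{equation}

Let $W$ be the sum of all products $U_{i_1} \cdots U_{i_r}$ with
$r \geq 0$ and neighbouring indices distinct. For $r \geq 1$, each
coefficient of such a product is a sum of alternating products of
centred elements. So freeness gives $\varphi(W)=1$.

Let $W_i$ be the sum of those products whose last index is not $i$,
including the empty product. Sorting by the last index, we have
$W = W_i(1+U_i)$ for each $i$, and $W-1 = \sum_i W_i U_i$. Hence, by
\eqref{eqn:local},
\[
W(X-F) = \sum_i W_i(1+U_i)(X_i-F_i) = \sum_i W_i U_i D = (W-1)D.
\]
Since $1-X = D-(X-F)$, this says that $W(1-X)=D$, or
\[
W = (1-F)(1-X)^{-1}.
\]
Applying $\varphi$ and \eqref{eqn:resolvent} yields
$1 = (1-F)(1-\eta(X))^{-1}$.
\end{proof}

\subsection{The combinatorial step.}

\begin{notation}\label{not:diagram}
Fix a finite set $J$, a map $c : J \to [s]$, and elements
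$x_j \in \cA_{c(j)}$ for $j \in J$. A \emph{diagram} is a word
$z_{j_1} \cdots z_{j_m}$ together with a partition $\pi \in \cV(c')$,
where $c'(k) = c(j_k)$. Its \emph{weight} is
$\beta_\pi(x_{j_1}, \ldots, x_{j_m}) \, z_{j_1} \cdots z_{j_m}$. The
empty diagram has weight $1$.

Let $X_i := \sum_{c(j)=i} x_j z_j$, and let $F_i$ be the total weight of
the irreducible diagrams whose outer block has colour $i$. Define $X$,
$F$ and $H_i$ by \eqref{eqn:XFH}.
\end{notation}

\begin{lemma}\label{lem:outer}
With this notation,
\begin{equation}\label{eqn:outer}
F_i = \sum_{k \geq 1} \ \sum_{j_1, \ldots, j_k \in c^{-1}(i)}
\beta_k(x_{j_1}, \ldots, x_{j_k}) \,
z_{j_1} H_i z_{j_2} \cdots H_i z_{j_k},
\end{equation}
and consequently $F_i H_i = \eta(X_i H_i)$.
\end{lemma}

\begin{proof}
By the decomposition into components, $H_i$ is the total weight of the
diagrams, possibly empty, with no outer block of colour $i$. An
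irreducible diagram whose outer block has colour $i$ consists of the
letters $z_{j_1}, \ldots, z_{j_k}$ of that block and a diagram in each of
the $k-1$ gaps between them. VNRP requires precisely that these $k-1$
diagrams have no outer block of colour $i$. This proves
\eqref{eqn:outer}. Multiply on the right by $H_i$; by multilinearity,
the right-hand side becomes $\eta(X_iH_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vnrp}]
$(1) \Rightarrow (2)$. Take $J=[m]$ in Notation \ref{not:diagram}.
Lemmas \ref{lem:key} and \ref{lem:outer} give $\eta(X)=F$. Compare the
coefficients of $z_1 \cdots z_m$.

$(2) \Rightarrow (3)$. Substitute (2) into \eqref{eqn:boolean}, and use
the decomposition into components.

$(3) \Rightarrow (1)$. Suppose that all $x_j$ are centred and that
neighbouring colours differ. In any $\pi \in \cV(c)$, a block of maximal
depth is an interval. Having a single colour, it must be a singleton
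$\{j\}$, and it contributes the factor $\beta_1(x_j) = \varphi(x_j) = 0$.
Thus $\varphi(x_1 \cdots x_m)=0$.
\end{proof}

\section{Products, anticommutators, and the proof of Theorem \ref{thm:main}}

The first lemma shows where (AC1) comes from.

\begin{lemma}\label{lem:cut}
Let $\cA_1, \ldots, \cA_s$ be free, let $x_j \in \cA_{c(j)}$ for
$j \in [2n]$, and put $y_k := x_{2k-1} x_{2k}$. Then
\[
\beta_n(y_1, \ldots, y_n)
= \sum_{\sigma \in \cV(c) \text{ with (AC1)}}
\beta_\sigma(x_1, \ldots, x_{2n}).
\]
\end{lemma}

\begin{proof}
For an interval $I \subseteq [n]$, let $\gamma(I)$ be the right-hand
side formed with the factors of the $y_k$, $k \in I$. Expand
$\varphi(y_1 \cdots y_n)$ by Theorem \ref{thm:vnrp}(3). Cutting each
$\sigma \in \cV(c)$ after the even elements of $\OuterMax(\sigma)$
writes it uniquely as a concatenation of partitions of even length
satisfying VNRP and (AC1), and every such concatenation occurs.
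Therefore
\[
\varphi(y_1 \cdots y_n) = \sum_{\rho \in \Int(n)} \prod_{I \in \rho} \gamma(I).
\]
Compare this with \eqref{eqn:boolean} for $y_1, \ldots, y_n$. By
induction on $n$, the terms with at least two blocks agree. Hence so do
the terms with one block.
\end{proof}

\begin{example}
For $\beta_2(ab,ba)$ the colouring is $(1,2,2,1)$, and Lemma
\ref{lem:cut} selects $\{\{1\},\{2,3\},\{4\}\}$,
$\{\{1,4\},\{2\},\{3\}\}$ and $\{\{1,4\},\{2,3\}\}$. So
\[
\beta_2(ab,ba) = \beta_1(a)^2 \beta_2(b) + \beta_2(a) \beta_1(b)^2
+ \beta_2(a) \beta_2(b).
\]
\end{example}

It remains to translate the index set into the language of Definition
\ref{def:ac}. The two observations needed also occur in
\cite[Section 5]{FMNS}. Call a colouring $c : [2n] \to \{1,2\}$
\emph{split} if $c(1)=1$ and $c(j) \neq c(j+1)$ for all odd $j$.

\begin{lemma}\label{lem:translate}
Let $\sigma \in NC(2n)$ satisfy (AC1).

(1) For a split colouring $c$, we have $\sigma \in \cV(c)$ if and only
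if $c = \calt_\sigma$.

(2) The colouring $\calt_\sigma$ is split if and only if $\sigma$
satisfies (AC2).
\end{lemma}

\begin{proof}
(1) By definition, $\sigma \in \cV(\calt_\sigma)$. Conversely, let
$\sigma \in \cV(c)$. By (AC1), consecutive outer blocks meet at
positions $j, j+1$ with $j$ odd, so their colours differ. Thus $c$ obeys
all three rules defining $\calt_\sigma$.

(2) Let $j$ be odd. If $j \in \OuterMax(\sigma)$, then $j$ and $j+1$ lie
in consecutive outer blocks, so $\calt_\sigma$ gives them different
colours. Otherwise they lie in the same component, and their colours
differ exactly when their depths have different parities. It therefore
suffices to show that the two depths differ by at most $1$.

Let $\cB$ be the set of blocks $V$ with $\min V \leq j < \max V$. For
$k \in \{j, j+1\}$, the number $\depth_\sigma(k)$ counts the members of
$\cB$ not containing $k$. So both depths lie in $\{|\cB|-1, |\cB|\}$.
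\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\ee(1)=1$. Write out $(ab)^{\ee(1)} \cdots (ab)^{\ee(n)}$
as a word of length $2n$, and colour each $a$ by $1$ and each $b$ by
$2$. This is a split colouring $c$. By Lemmas \ref{lem:cut} and
\ref{lem:translate}(1), the cumulant in (1) is the sum of
$w_\sigma(a,b)$ over all $\sigma \in NC(2n)$ with (AC1) and
$\calt_\sigma = c$. A split colouring is determined by its values at odd
positions. So, by Lemma \ref{lem:translate}(2), these $\sigma$ are
exactly the members of $\NCac(2n)$ with $\oddtuple(\sigma)=\ee$. This
proves (1).

Interchanging $a$ and $b$ gives (2). Summing (1) and (2) over $\ee$
gives (3), since $\oddtuple(\sigma)$ always begins with $1$.
\end{proof}

\section{The $\eta$-series, and the proof of Theorem \ref{thm:eta}}

We use Notation \ref{not:diagram} with $J = \{a,a^*,b,b^*\}$,
$x_a = x_{a^*} = a$ of colour $1$, and $x_b = x_{b^*} = b$ of colour
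$2$. By Lemmas \ref{lem:key} and \ref{lem:outer}, $\eta(X) = F_1+F_2$.
Every word in $F_i$ begins and ends with colour $i$, so $F_i$ is exactly
the part of $\eta(X)$ supported on such words.

Let $e_{pq}$ be the $3 \times 3$ matrix units, and substitute
\[
z_a \mapsto z e_{21}, \qquad z_b \mapsto z e_{12}, \qquad
z_{b^*} \mapsto z e_{23}, \qquad z_{a^*} \mapsto z e_{32}.
\]
This defines a homomorphism $Y \mapsto \widehat{Y}$ into
$M_3(\cA[[z]])$ which commutes with $\varphi$, applied entrywise. The
words with non-zero image are the walks on the path with vertices
$1,2,3$. The walks from $2$ to $2$ are the concatenations of $ab$ and
$b^*a^*$, so the walks in general are the admissible words. Hence
\[
\widehat{F}_1 = \begin{bmatrix} 0 & 0 & 0 \\
f_{a,a} & f_{a,a^*} & 0 \\ f_{a^*,a} & f_{a^*,a^*} & 0 \end{bmatrix},
\qquad
\widehat{F}_2 = \begin{bmatrix} 0 & f_{b,b} & f_{b,b^*} \\
0 & f_{b^*,b} & f_{b^*,b^*} \\ 0 & 0 & 0 \end{bmatrix}.
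\]

\begin{proof}[Proof of Theorem \ref{thm:eta}]
(1) Let $P$ and $Q$ be the $2 \times 3$ matrices formed by the first two
and the last two rows of the identity matrix. Then
$F_a = Q \widehat{F}_1 P^t$ and $F_b = P \widehat{F}_2 Q^t$. Inverting
two triangular matrices gives
\[
H_a = P (1-\widehat{F}_2)^{-1} Q^t, \qquad
H_b = Q (1-\widehat{F}_1)^{-1} P^t.
\]
Since $z_a + z_{a^*} \mapsto z Q^t P$, Equation \eqref{eqn:outer} becomes
\[
\widehat{F}_1 = \sum_{k \geq 1} \beta_k(a) z^k \, Q^t H_a^{k-1} P.
\]
Thus $F_a = \sum_{k \geq 1} \beta_k(a) z^k H_a^{k-1}$. Likewise, from
$z_b + z_{b^*} \mapsto z P^t Q$ we get
$F_b = \sum_{k \geq 1} \beta_k(b) z^k H_b^{k-1}$. These two equations
determine the coefficients of $F_a$ and $F_b$ recursively. Multiplying
them by $H_a$ and $H_b$, respectively, gives (1).

(2) By \eqref{eqn:resolvent},
$\varphi((1-\widehat{X})^{-1}) = (1-\widehat{F}_1-\widehat{F}_2)^{-1}$.
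The $(2,2)$ entry on the left sums over the walks from $2$ to $2$, so it
equals
\[
\sum_{n \geq 0} \varphi\bigl((ab+ba)^n\bigr) z^{2n}
= \bigl(1-\eta_{ab+ba}(z^2)\bigr)^{-1}.
\]
Computing the $(2,2)$ entry on the right by a Schur complement, we find
\[
\eta_{ab+ba}(z^2) = f_{a,a^*} + f_{b^*,b} +
\begin{bmatrix} f_{a,a} & f_{b^*,b^*} \end{bmatrix}
\begin{bmatrix} 1 & -f_{b,b^*} \\ -f_{a^*,a} & 1 \end{bmatrix}^{-1}
\begin{bmatrix} f_{b,b} \\ f_{a^*,a^*} \end{bmatrix},
\]
which is (2).

(3) The exchange of letters $a \leftrightarrow b^*$,
$b \leftrightarrow a^*$ preserves admissibility. When $a$ and $b$ have
the same distribution, it also preserves cumulants, by Theorem
\ref{thm:vnrp}(2). This gives the four equalities. The fraction in (2)
then becomes
$2 f_{a,a} f_{a^*,a^*} (1+f_{a^*,a}) / (1-f_{a^*,a}^2)$, and the last
formula follows.
\end{proof}

\end{document}
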